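# The Cost of Definitions in Equality-Free and Intuitionistic First-Order Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avigad showed that explicit definitions can be eliminated in polynomial time from classical first-order proofs with equality, given two distinct elements. We settle the two cases that he left open: logic without equality and intuitionistic logic. Without equality the cost is exponential, with no complexity assumption. We give sets of sentences with refutations of size $O(n)$ that use definitions, whereas every classical refutation without definitions, with arbitrary cuts, contains more than $2^n/(6n)$ different terms. The proof transfers lifting, the replacement of terms by quantified variables known from Craig interpolation, to all formulas of a proof. In intuitionistic logic with equality and two distinct elements the cost is polynomial, although a defined predicate may have no short equivalent. In addition, we determine exactly which sets of function symbols permit polynomial elimination without equality.

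## 1 Introduction

By a theorem of Avigad [2], definitions can be removed in polynomial time from proofs in any classical first-order theory with equality that proves the existence of two elements. A definition is an axiom $\forall\bar x\,(D(\bar x)\leftrightarrow X)$ for a fresh predicate $D$, and proofs may use cut or modus ponens without restriction. Since $X$ can mention earlier defined predicates several times, unfolding the definitions may enlarge a proof exponentially. In propositional logic, whether this growth can be avoided is the open problem of Frege versus extended Frege systems [5].

In first-order logic, a quantifier can merge two occurrences of a predicate into one:
$$D(t_1)\land D(t_2)\;\leftrightarrow\;\forall y\,(y=t_1\lor y=t_2\to D(y)).\tag{1}$$
Other connectives are reduced to this pattern by letting two elements stand for the truth values. The argument thus needs equality and the law of the excluded middle. Avigad leaves open what happens if either is missing. We answer both questions.

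### 1.1 Definitions, Equality and the Excluded Middle

Equality is indispensable. As soon as two unary function symbols are present, definitions shorten equality-free proofs exponentially. This holds even if the hypotheses supply two distinguishable elements and the definitions are just conjunctions of atoms.

The excluded middle is dispensable, but the classical strategy of replacing each defined predicate by a short equivalent formula fails. We show that such formulas need not exist intuitionistically. We therefore first change the meaning of the defined predicates, in a way that preserves the proof and does not affect its hypotheses or conclusion. The modified predicates have short equivalents.

### 1.2 Lifting Applied to Proofs with Cuts

In the two-stage approach to Craig interpolation, a ground interpolant is *lifted*: terms are replaced by variables, which are quantified in an order that respects the subterm relationship. The construction goes back to Huang [9]. Wernhard [17] justified it for logic without equality independently of any calculus, by Skolemization and Herbrand's theorem. His argument exploits that, without equality, a term can be treated as a name for a witness chosen after the values of its subterms.

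Our lower bound starts from this observation. We apply lifting below every quantifier of every formula in a proof. The function symbols disappear, and the number of variables needed is the number of different terms of the proof. It then suffices to give a semantics that is sound for few variables and satisfies the lifted hypotheses. Definitions escape this argument, because a single defined atom can speak about exponentially many terms.

### 1.3 Contributions and Plan of the Paper

The results are:

1. An exponential lower bound for eliminating definitions from equality-free proofs (Theorem 3).
2. A polynomial-time procedure that eliminates definitions from intuitionistic proofs with equality and two distinct elements (Theorem 17).
3. An exponential speed-up of logic with equality over logic without equality on equality-free sentences (Corollary 23).
4. A dichotomy for equality-free proofs with two distinguishable elements. Elimination is polynomial if the function symbols are constants and at most one unary symbol, and exponential otherwise (Theorem 24).

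Section 2 fixes the notation. The lower bound is stated in Sect. 3, prepared in Sect. 4 and proven in Sect. 5. The elimination procedure is developed in Sects. 6 and 7, and the dichotomy is shown in Sect. 8. Section 9 discusses related work and refinements, and Sect. 10 concludes.

## 2 Notation and Conventions

*Formulas.* Formulas are built from atoms and $\bot$ with $\land,\lor,\to,\forall,\exists$. The operators $\lnot$ and $\leftrightarrow$ are shorthands. We write $X[t/x]$ for the substitution of $t$ for the free occurrences of $x$, where $t$ must be free for $x$ in $X$.

*Proofs.* The *intuitionistic calculus* has the usual Hilbert-style schemata for $\to$ and $\land$, together with
$$\bot\to X,\qquad X\to X\lor Y,\qquad Y\to X\lor Y,\qquad (X\to Z)\to((Y\to Z)\to(X\lor Y\to Z)),$$
$$\forall x X\to X[t/x],\qquad X[t/x]\to\exists x X.$$
Its rules are modus ponens and, for $x$ not free in $Y$, the rules from $Y\to X$ to $Y\to\forall xX$ and from $X\to Y$ to $\exists xX\to Y$. The *classical calculus* adds $\lnot\lnot X\to X$. A calculus *with equality* adds $x=x$ and the substitutivity axioms for all function and predicate symbols, including $=$.

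A *proof* from a set $\Gamma$ of sentences is a sequence of formulas, each an axiom, a member of $\Gamma$, or obtained from earlier ones by a rule. A *refutation* is a proof of $\bot$. The *size* of a proof is its number of symbol occurrences. Its *terms* are all terms that occur in it, including subterms and bound variables.

*Definitions.* A *proof with definitions* of $F$ from $\Gamma$ may also use a sequence of axioms $\forall\bar x\,(D_k(\bar x)\leftrightarrow X_k)$. The *defined* predicates $D_1,D_2,\dots$ are distinct and do not occur in $F$ or $\Gamma$. The free variables of $X_k$ are among $\bar x$, and $X_k$ contains $D_i$ only if $i<k$. A *base formula* is one without defined predicates.

*Short derivations.* A derivation is *short* if it can be constructed in time polynomial in the size of the given proof. The following standard operations have polynomial cost and are used freely: the deduction theorem, renaming bound variables, replacing equivalent subformulas, substituting formulas for predicates throughout a proof and, with equality, deriving substitutivity for a compound formula.

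## 3 Short Refutations and Statement of the Lower Bound

Let $\mathsf f,\mathsf h$ be unary function symbols. We write $g_0t$ for $\mathsf f(t)$ and $g_1t$ for $\mathsf h(\mathsf f(t))$.

**Definition 1 (The Sentences $\Gamma_n$).** The set $\Gamma_n$ consists of the universal closures of the following formulas, where $0\le j<n$ and $a,b,c$ range over $\{0,1\}$.

- (A1) $\exists z\,C(x,y,z)$
- (A2) $E_0(x,y,z,z')\land C(x,y,z)\to C(x,y,z')$
- (A3) $C(x,y,z)\land C(y,w,z)\land C(x,w,z)\to G_0(x,y,w,z)$
- (A4) $E_{j+1}(x,y,z,z')\to\bigwedge_{a,b}E_j(g_ax,g_by,z,z')$
- (A5) $\exists z\,\bigwedge_{a,b}E_j(g_ax,g_by,z_{ab},z)$
- (A6) $\big(\bigwedge_{a,b,c}G_j(g_ax,g_by,g_cw,z)\big)\to G_{j+1}(x,y,w,z)$
- (A7) $\lnot G_n(x,x,x,z)$
- (A8) $\exists x\exists y\,(U(x)\land\lnot U(y))$
- (A9) $\lnot U(\mathsf f(x))$

Informally, pairs of elements have colors, and $C(x,y,z)$ says that the table $z$ records the color of $(x,y)$. Applying $g_0,g_1$ to an element $j$ times gives its $2^j$ descendants. The predicate $E_j$ says that two tables agree on pairs of descendants, and $G_j$ says that a table meets certain constraints on triples of descendants. The actual colors meet these constraints, but no table meets all of them.

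**Proposition 2 (Short Refutations with Definitions).** *The set $\Gamma_n$ has an intuitionistic, equality-free refutation with definitions of size $O(n)$.*

*Proof.* Let $T_0$ be $C$ and define
$$T_{j+1}(x,y,z)\leftrightarrow\textstyle\bigwedge_{a,b}T_j(g_ax,g_by,z).$$
For $j=0,\dots,n$ we derive the universal closures of

- (i) $\exists z\,T_j(x,y,z)$,
- (ii) $E_j(x,y,z,z')\land T_j(x,y,z)\to T_j(x,y,z')$,
- (iii) $T_j(x,y,z)\land T_j(y,w,z)\land T_j(x,w,z)\to G_j(x,y,w,z)$.

For $j=0$ these are (A1)–(A3). Assume them for $j$. By (i) there are $z_{ab}$ with $T_j(g_ax,g_by,z_{ab})$. By (A5) and (ii), a single $z$ serves all four pairs, which gives (i) for $j+1$. Statement (ii) for $j+1$ follows from (A4) and (ii). Statement (iii) for $j+1$ follows from eight instances of (iii) and (A6).

Up to the names of predicates, this step is the same derivation for every $j$. Finally, (i) and (iii) for $j=n$, with $x$ substituted for $y$ and $w$, contradict (A7). ∎

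**Theorem 3 (Lower Bound without Equality).** *Let $n\ge5$. Every classical refutation of $\Gamma_n$ without equality and without definitions has more than $2^n/(6n)$ different terms, and hence size greater than $2^n/(6n)$.*

The theorem is proven at the end of Sect. 5. Unfolding a definition of size $r$ multiplies the size of a formula by at most $r$, so definitions can always be removed from a proof of size $s$ at cost $2^{O(s)}$. The gap between Proposition 2 and Theorem 3 is thus optimal up to a constant factor in the exponent.

## 4 Local Satisfaction of Function-Free Formulas

Fix $n\ge5$, and let $N=2^n$ and $q=\lfloor N/(3n)\rfloor$. The *labels* are the members of $\Lambda=\{0,1\}^n$, ordered lexicographically. A *table* is a map $\tau:\Lambda^2\to\mathbb Z_q$. Given $\varphi:\Lambda^3\to\mathbb Z_q$, we say that $\tau$ *violates* $(\lambda,\mu,\nu)$ if $\lambda<\mu<\nu$ and
$$\tau(\lambda,\mu)+\tau(\mu,\nu)+\tau(\lambda,\nu)=\varphi(\lambda,\mu,\nu).$$

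**Lemma 4 (Unsatisfiable Constraints).** *There is a map $\varphi$ such that every table violates some triple.*

*Proof.* Choose $\varphi$ uniformly at random. A fixed table violates no triple with probability $(1-1/q)^{\binom N3}$. Only its values on increasing pairs matter. Hence the probability that some table violates no triple is at most
$$q^{\binom N2}e^{-\binom N3/q}=\exp\Big(\tbinom N2\big(\ln q-\tfrac{N-2}{3q}\big)\Big).$$
This is less than $1$, since $3q\ln q\le N\ln2<N-2$. ∎

We fix such a map $\varphi$.

**Definition 5 (Configuration).** A *configuration* is a finite, possibly empty set $K$ with the following data. Each element $e$ has a label $\mathrm{lab}(e)$ and a table $\tau_e$, and is either *marked* or *unmarked*. Each unordered pair of elements with different labels has a color $\mathrm{col}(d,e)\in\mathbb Z_q$. It is required that for any three elements with labels $\lambda<\mu<\nu$, the sum of the three colors differs from $\varphi(\lambda,\mu,\nu)$.

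Different elements may have the same label. Each subset of a configuration is a configuration with the induced data, and the larger one is said to *extend* it.

**Lemma 6 (Amalgamation).** *Let $K$ and $K_0\cup\{e\}$ be configurations that extend $K_0$, where $e\notin K$ and $|K|\le q$. Then some configuration on $K\cup\{e\}$ extends both.*

*Proof.* Color the missing pairs $\{d,e\}$ one at a time. Each element of $K\setminus\{d\}$ completes at most one constraint with this pair and so excludes at most one color. Fewer than $q$ colors are excluded. ∎

We now interpret predicates in configurations. For an element $x$, let $\Lambda_j(x)$ be the set of labels whose first $n-j$ bits are the last $n-j$ bits of $\mathrm{lab}(x)$. Thus $\Lambda_0(x)=\{\mathrm{lab}(x)\}$ and $\Lambda_n(x)=\Lambda$. The predicates $S_{\mathsf f},S_{\mathsf h}$ are fresh and will replace the function symbols.

| Atom | Condition |
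|---|---|
| $C(x,y,z)$ | $\mathrm{lab}(x)=\mathrm{lab}(y)$, or $\tau_z(\mathrm{lab}(x),\mathrm{lab}(y))=\mathrm{col}(x,y)$ |
| $E_j(x,y,z,z')$ | $\tau_z$ and $\tau_{z'}$ agree on $\Lambda_j(x)\times\Lambda_j(y)$ |
| $G_j(x,y,w,z)$ | $\tau_z$ violates no triple in $\Lambda_j(x)\times\Lambda_j(y)\times\Lambda_j(w)$ |
| $U(x)$ | $x$ is marked |
| $S_{\mathsf f}(x,y)$ | $y$ is unmarked, and $\mathrm{lab}(y)$ is $\mathrm{lab}(x)$ with the first bit deleted and $0$ appended |
| $S_{\mathsf h}(x,y)$ | $\mathrm{lab}(y)$ is $\mathrm{lab}(x)$ with the last bit set to $1$ |

All other predicates are false.

**Definition 7 (Local Satisfaction).** Let $X$ be a formula without function symbols, and let $\alpha$ map at least its free variables into a configuration $K$. The relation $K,\alpha\models X$ is defined by induction on $X$.

1. Atoms are evaluated by the table above, and connectives classically.
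2. Let $\alpha_0$ be the restriction of $\alpha$ to the free variables of $\exists vY$, and let $K_0\subseteq K$ be its range. Then $K,\alpha\models\exists vY$ if there is a configuration $K_0\cup\{e\}$ extending $K_0$, possibly with $e\in K_0$, such that $K_0\cup\{e\},\alpha_0[v\mapsto e]\models Y$.
3. $\forall vY$ is evaluated as $\lnot\exists v\lnot Y$.

**Lemma 8 (Properties of Local Satisfaction).**

1. *Whether $K,\alpha\models X$ depends only on the values of the free variables of $X$ and the configuration induced on them, up to isomorphism.*
2. *If $\sigma$ substitutes variables for free variables of $X$ without capture, then $K,\alpha\models X\sigma$ iff $K,\alpha\circ\sigma\models X$.*
3. *Let $|K|+m\le q$. Then $K,\alpha\models\exists v_1\dots\exists v_mX$ iff $K',\alpha'\models X$ for some extension $K'$ of $K$ and some $\alpha'$ that agrees with $\alpha$ outside $v_1,\dots,v_m$.*

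*Proof.* Parts 1 and 2 follow by induction on $X$. In the quantifier step of part 2, both sides use the same configuration $K_0$.

For part 3 from right to left, restrict $K'$ at each quantifier to the elements required by Definition 7. With part 1 this gives $K',\alpha'\models\exists v_1\dots\exists v_mX$, and then the claim.

From left to right, first let $m=1$ and take a witness $K_0\cup\{e\}$. If $e\in K_0$, take $K'=K$. Otherwise rename $e$ so that $e\notin K$, and obtain $K'$ from Lemma 6. In both cases $K',\alpha[v_1\mapsto e]\models X$ by part 1. This step adds at most one element, so it can be repeated $m$ times. ∎

## 5 Lifting and the Proof of the Lower Bound

In this section $\mathcal T$ is a set of $k$ terms built from variables with $\mathsf f$ and $\mathsf h$. We assume that it is closed under subterms and that $2k\le q$. Each term contains exactly one variable, and $\mathcal T_x$ is the set of members of $\mathcal T$ that contain $x$. We consider only formulas whose terms and variables lie in $\mathcal T$.

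**Definition 9 (Lifting).** Choose a variable $v_t$ for each $t\in\mathcal T$. The *block* $\bar v_x$ lists the $v_t$ with $t\in\mathcal T_x$, subterms first. The *guard* $\theta_x$ is the conjunction of the atoms $S_g(v_t,v_{g(t)})$ with $g\in\{\mathsf f,\mathsf h\}$ and $g(t)\in\mathcal T_x$. The *lifting* $X^L$ commutes with the propositional connectives and satisfies
$$R(t_1,\dots,t_r)^L=R(v_{t_1},\dots,v_{t_r}),$$
$$(\forall xX)^L=\forall\bar v_x\,(\theta_x\to X^L),\qquad(\exists xX)^L=\exists\bar v_x\,(\theta_x\land X^L).$$

**Example 10 (Lifting).** If $\mathcal T_x=\{x,\mathsf f(x)\}$, then the definition $\forall x\,(D(x)\leftrightarrow P(\mathsf f(x)))$ is lifted to
$$\forall v_1\forall v_2\,\big(S_{\mathsf f}(v_1,v_2)\to(D(v_1)\leftrightarrow P(v_2))\big).$$
This is no longer a definition, since it forces $P$ to agree on all $S_{\mathsf f}$-successors of an element. Similarly, the lifted substitutivity axiom for $\mathsf f$ forces successors to be unique. The axioms of equality-free logic impose no such restrictions.

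**Definition 11 (State, Variant, Validity).** A *state* is a pair $(K,\alpha)$ where $\alpha$ maps all $v_t$ into the configuration $K$ and satisfies all guards. It is *reduced* if $K$ is the range of $\alpha$. An *$x$-variant* of $(K,\alpha)$ is a state $(K',\alpha')$ where $K'$ extends $K$ and $\alpha'$ agrees with $\alpha$ outside $\bar v_x$. A formula $X$ is *valid* if every state satisfies $X^L$.

By Lemma 8.1, validity needs to be checked only on reduced states. These have at most $k$ elements.

**Lemma 12 (Variants).** *A state exists. Moreover, the following holds for every reduced state $(K,\alpha)$.*

1. *It satisfies $(\exists xX)^L$ iff some $x$-variant satisfies $X^L$. It satisfies $(\forall xX)^L$ iff all $x$-variants do.*
2. *Let $\mathcal S\subseteq\mathcal T_x$ be closed under subterms. Any assignment in $K$ to the $v_t$ with $t\in\mathcal S$ that satisfies the guard atoms among them is part of an $x$-variant. If $\mathcal S$ is empty, the table and mark of the value of $v_x$ can be prescribed.*

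*Proof.* Part 1 follows from Lemma 8.3, since $|K|+|\mathcal T_x|\le2k\le q$.

For part 2, go through $\mathcal T_x\setminus\mathcal S$, subterms first, and assign a new element to each term. For a term $g(t)$, choose its label and mark so that $S_g(v_t,v_{g(t)})$ holds. For $x$ itself there is no condition. Each new element can be added by Lemma 6 with $K_0=\emptyset$, since there are never more than $2k$ elements.

The same construction, applied to all of $\mathcal T$ and starting from the empty configuration, yields a state. ∎

**Lemma 13 (Soundness of Lifting).** *The axioms of the classical calculus without equality are valid, and its rules preserve validity.*

*Proof.* Propositional axioms and modus ponens are immediate. If $x$ is not free in $Y$, then no member of $\bar v_x$ is free in $Y^L$. By Lemma 8.1, a state and its $x$-variants then agree on $Y^L$. With Lemma 12.1, this shows that both quantifier rules preserve validity.

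Consider $\forall xX\to X[t/x]$ and $X[t/x]\to\exists xX$. We may assume $t\in\mathcal T$, since otherwise $x$ is not free in $X$ and we can take $t=x$. Let $(K,\alpha)$ be a reduced state and put
$$\mathcal S=\{r\in\mathcal T_x\mid r[t/x]\in\mathcal T\}.$$
This set is closed under subterms. Assign $\alpha(v_{r[t/x]})$ to $v_r$ for $r\in\mathcal S$. The guard atom for a term $g(r)\in\mathcal S$ holds, because $\alpha$ satisfies the guard atom for $g(r[t/x])$. By Lemma 12.2, the assignment is part of an $x$-variant $(K',\alpha')$.

If $r\in\mathcal T_x$ and $v_r$ is free in $X^L$, then $r[t/x]$ occurs in $X[t/x]$, so $r\in\mathcal S$. Let $\sigma$ map these $v_r$ to $v_{r[t/x]}$. Then $(X[t/x])^L=X^L\sigma$, and no variable is captured because $t$ is free for $x$. Moreover, $\alpha\circ\sigma$ and $\alpha'$ agree on the free variables of $X^L$. By Lemma 8.1 and 8.2,
$$K,\alpha\models(X[t/x])^L\quad\text{iff}\quad K',\alpha'\models X^L.$$
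Both axioms now follow from Lemma 12.1. ∎

**Lemma 14 (Validity of the Hypotheses).** *Every member of $\Gamma_n$ whose terms lie in $\mathcal T$ is valid.*

*Proof.* By Lemma 12.1, it suffices to check the formulas without their universal closure in a reduced state. We write $t$ for the value of $v_t$. The guards imply that $\mathrm{lab}(g_ax)$ is $\mathrm{lab}(x)$ with the first bit deleted and $a$ appended. Hence, for $j<n$,
$$\Lambda_{j+1}(x)\text{ is the disjoint union of }\Lambda_j(g_0x)\text{ and }\Lambda_j(g_1x).$$
This gives (A4) and (A6).

It also shows that the four rectangles $\Lambda_j(g_ax)\times\Lambda_j(g_by)$ are disjoint. So there is a table that agrees on each rectangle with the respective $\tau_{z_{ab}}$. Lemma 12.2 provides a $z$-variant with this table, which gives (A5).

For (A1), use in the same way the constant table with value $\mathrm{col}(x,y)$, or any table if the two labels coincide. For (A8), prescribe a marked value for $x$ and then an unmarked value for $y$.

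The formulas (A2) and (A9) hold by the interpretation of the predicates. Finally, (A3) holds by the requirement in Definition 5, and (A7) by Lemma 4. ∎

*Proof (Theorem 3).* Take a refutation of $\Gamma_n$ without equality and definitions. If it uses function symbols other than $\mathsf f,\mathsf h$, replace constants by fresh variables and every other such application by its first argument. The result is a refutation with no more terms than before. Let $\mathcal T$ be its set of terms and $k=|\mathcal T|$.

If $2k\le q$, then every line is valid by Lemmas 13 and 14. But $\bot$ is not valid, since a state exists. Hence $2k\ge q+1>2^n/(3n)$. ∎

## 6 Clausal Definitions

We now turn to the upper bound. In this section and the next, the calculus is intuitionistic with equality. We use two constants $0,1$ and the additional hypothesis $\lnot\,0=1$, and we write $U(x)$ for $x=1$. All that matters about $U$ is that $U(1)$ and $\lnot U(0)$ are derivable.

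Let $\varepsilon_k$ be the tuple, of the length required by the context, with $1$ in position $k$ and $0$ elsewhere. Then
$$\textstyle\bigvee_i\,(U(u_i)\land X_i)\ \text{ becomes equivalent to }X_k\text{ when }\varepsilon_k\text{ is substituted for }\bar u,\tag{2}$$
provided that $\bar u$ is not free in the $X_i$. This equivalence has a short derivation. It does not require that equality is decidable.

**Definition 15 (Clausal Definition).** A definition is *clausal* if it has the form
$$D(\bar x)\leftrightarrow\forall\bar y\,(A_1\land\dots\land A_r\to H),\qquad r\ge0,$$
where the *body atoms* $A_i$ have defined predicates and the *head* $H$ is an arbitrary base formula.

**Lemma 16 (Elimination of Clausal Definitions).** *A proof with clausal definitions can be converted in polynomial time into a proof without definitions, of the same sentence and from the same hypotheses.*

*Proof.* Let $D_1,\dots,D_m$ be the defined predicates and $H_1,\dots,H_m$ the heads. We use the same tuples $\bar x,\bar y$ in all definitions, treating unused variables as dummies and padding argument lists with $0$. Let $\mathcal B_k$ be the set of body atoms for $D_k$. Put
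$$\mathit{Head}=\bigvee_k\big(U(u_k)\land H_k\big),\qquad
\mathit{Call}=\bigvee_k\ \bigvee_{D_i(\bar t)\in\mathcal B_k}\big(U(u_k)\land\bar u'=\varepsilon_i\land\bar x'=\bar t\,\big).$$
Define base formulas $W_0=\bot$ and
$$W_{l+1}(\bar u,\bar x)=\forall\bar y\,\Big(\forall\bar u'\bar x'\,\big(\mathit{Call}\to W_l(\bar u',\bar x')\big)\to\mathit{Head}\Big).$$
Here $W_l$ occurs once, with variables as arguments. So $W_0,\dots,W_{m+1}$ have polynomial size. By (2), reflexivity, and substitutivity for $W_l$, as in (1), there are short derivations of
$$W_{l+1}(\varepsilon_k,\bar x)\leftrightarrow\forall\bar y\,\Big(\bigwedge_{D_i(\bar t)\in\mathcal B_k}W_l(\varepsilon_i,\bar t)\to H_k\Big).\tag{3}$$

For $l=1,\dots,m$ in turn, we derive
$$\forall\bar x\,\big(W_{l+1}(\varepsilon_k,\bar x)\leftrightarrow W_l(\varepsilon_k,\bar x)\big)\qquad\text{for all }k\le l.\tag{4}$$
To do so, expand both sides by (3). Each body atom has an index $i\le l-1$, so the corresponding conjuncts are equivalent by (4) for $l-1$. For $l=1$ the body is empty. Altogether these are at most $m^2$ short derivations.

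Now substitute $W_m(\varepsilon_k,\bar t)$ for each atom $D_k(\bar t)$ of the given proof. The defining axioms turn into consequences of (3) and (4) with $l=m$. The substitutivity axioms for defined predicates turn into substitutivity for base formulas. ∎

## 7 Eliminating Definitions from Intuitionistic Proofs

**Theorem 17 (Intuitionistic Elimination).** *An intuitionistic proof with equality and definitions of a sentence $F$ from $\Gamma$ can be converted in polynomial time into an intuitionistic proof with equality, without definitions, of $F$ from $\Gamma\cup\{\exists x\exists y\,\lnot\,x=y\}$.*

We first show that this cannot be achieved by substituting equivalent formulas. The example uses the Rieger–Nishimura ladder [14].

**Proposition 18 (No Short Equivalents).** *Let $R_0,R_1,R_2$ be nullary predicates and define $R_{l+1}\leftrightarrow(R_l\to R_{l-1}\lor R_{l-2})$ for $l\ge2$. Every base sentence that is intuitionistically equivalent to $R_n$, given these definitions and $\exists x\exists y\,\lnot\,x=y$, has size at least $2^{(n-2)/3}$.*

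*Proof.* Consider the Kripke frame on $\mathbb N$ in which $l$ sees itself and $0,\dots,l-2$. The worlds that do not see $d$ form the set $V_d=\{0,\dots,d-1,d+1\}$. A truth set that omits $d$ is contained in $V_d$, so every truth set other than $\mathbb N$ is finite.

Take a constant two-element domain with true equality. Give $R_l$ the truth set $V_l$, and make all other predicates false. The definitions hold, since $V_l\setminus(V_{l-1}\cup V_{l-2})=\{l+1\}$.

For finite $P$, let the *height* $\mathrm{ht}(P)$ be the least $l$ with $P\subseteq\{0,\dots,l-1\}$. We claim that, under every assignment, the truth set of a base formula with $r$ occurrences of atoms and $\bot$ is $\mathbb N$ or has height at most $4+3\log_2r$.

This holds for atoms and $\bot$. The operators $\land,\lor,\forall,\exists$ form intersections and unions, and so preserve the bound. Consider an implication whose sides have truth sets $P$ and $Q$. Its truth set is $Q$ if $P=\mathbb N$, and $\mathbb N$ if $P\subseteq Q$.

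Otherwise both sets are finite. Let $d=\min(P\setminus Q)$. Then $d<\mathrm{ht}(P)$. Also $d\le\mathrm{ht}(Q)+1$, since otherwise $d$ would see the world $\mathrm{ht}(Q)$, which would be a smaller member of $P\setminus Q$. The truth set of the implication is contained in $V_d$, so its height is at most $\min(\mathrm{ht}(P),\mathrm{ht}(Q))+3$. One side has at most $r/2$ occurrences, and the claim follows.

Since $\mathrm{ht}(V_n)=n+2$, the proposition follows from the claim. ∎

Now fix a proof with definitions of $F$ from $\Gamma$. We assume that every member of $\Gamma$ occurs in it and that $0,1$ do not. Let $F_1,\dots,F_m$ list $\bot$, all subformulas of $F$ and of members of $\Gamma$, and one atom with distinct variables as arguments for each undefined predicate of the proof, including $=$. Rename their free variables so that all belong to one tuple $\bar z$.

**Definition 19 (The Operator $J$).** With $\bar w=(\bar u,\bar z)$, put
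$$B(\bar w)=\textstyle\bigvee_k\,(U(u_k)\land F_k),\qquad JX=\forall\bar w\,\big((X\to B(\bar w))\to B(\bar w)\big),$$
where $\bar w$ is renamed apart from $X$. A formula $X$ is *stable* if $JX\to X$ is derivable. The translation $X^J$ leaves atoms and $\bot$ unchanged, commutes with $\land,\to,\forall$, and satisfies
$$(X\lor Y)^J=J(X^J\lor Y^J),\qquad(\exists xX)^J=J\,\exists xX^J.$$

Since $X$ occurs only once in $JX$, the translation has polynomial size.

**Lemma 20 (Stability).** *The following holds, in each case by a short derivation.*

1. *$X\to JX$ and $(X\to Y)\to(JX\to JY)$ are derivable. Hence so is $(X\to Y)\to(JX\to Y)$ if $Y$ is stable.*
2. *All instances of $B$ and of $F_1,\dots,F_m$ are stable.*
3. *If $Y,Y'$ are stable, then so are $Y\land Y'$, $\forall xY$ and $X\to Y$. Every formula $JX$ is stable.*

*Proof.* Part 1 is immediate from the definition of $J$. It implies that equivalence preserves stability.

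For part 2, instantiating $\bar w$ by $\bar t$ in $J\,B(\bar t)$ gives $(B(\bar t)\to B(\bar t))\to B(\bar t)$, and hence $B(\bar t)$. By (2), each instance of $F_k$ is equivalent to an instance of $B$.

For part 3, assume $J(X\to Y)$ and $X$. Then $(X\to Y)\to Y$ holds, so part 1 gives $Y$. For $\land$ and $\forall$, apply part 1 to the projections and to $\forall xY\to Y$. Finally, $JX$ is obtained from $B(\bar w)$ by adding an antecedent and universal quantifiers. ∎

Call a definition *flat* if its right side is $\bot$, a base atom, or one of $A\land A'$, $A\lor A'$, $A\to A'$, $\forall yA$, $\exists yA$, where $A,A'$ are atoms with defined predicates.

**Lemma 21 (Conversion to Clausal Definitions).** *A proof of $F$ from $\Gamma$ with flat definitions can be converted in polynomial time into a proof of $F$ from $\Gamma\cup\{\lnot\,0=1\}$ with clausal definitions.*

*Proof.* We replace each definition $D(\bar x)\leftrightarrow X$ by two clausal definitions, one for $D$ and one for a fresh predicate $D^-(\bar x,\bar w)$. For an atom $A=D(\bar t)$ we write $A^-$ for $D^-(\bar t,\bar w)$. The arguments of $D$, $D^-$ and $B$ are omitted.

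| $X$ | First definition | Second definition |
|---|---|---|
| base atom or $\bot$ | $D\leftrightarrow X$ | $D^-\leftrightarrow(D\to B)$ |
| $A\to A'$ | $D\leftrightarrow\forall\bar w\,(A\land A'^-\to B)$ | $D^-\leftrightarrow(D\to B)$ |
| $A\lor A'$ | $D\leftrightarrow\forall\bar w\,(A^-\land A'^-\to B)$ | $D^-\leftrightarrow(D\to B)$ |
| $\forall yA$ | $D\leftrightarrow\forall y\forall\bar w\,(A^-\to B)$ | $D^-\leftrightarrow(D\to B)$ |
| $A\land A'$ | $D^-\leftrightarrow(A\land A'\to B)$ | $D\leftrightarrow\forall\bar w\,(D^-\to B)$ |
| $\exists yA$ | $D^-\leftrightarrow\forall y\,(A\to B)$ | $D\leftrightarrow\forall\bar w\,(D^-\to B)$ |

From the new definitions we derive, for each $D$ in order, the universal closures of
$$D\leftrightarrow X^J,\qquad JD\to D,\qquad D^-\leftrightarrow(D\to B).\tag{5}$$
By (5) for earlier predicates, $D$ is in the six cases equivalent to
$$X,\qquad A\to JA',\qquad J(A\lor A'),\qquad\forall y\,JA,\qquad J(A\land A'),\qquad J\,\exists yA.$$
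As $A,A'$ are stable, each of these is equivalent to $X^J$ and is stable by Lemma 20. The third formula of (5) is a definition in the first four cases. In the last two cases it amounts to $(X\to B)\leftrightarrow(JX\to B)$, which holds by Lemma 20.1 and 20.2.

All atoms of the given proof are now stable. Hence, for every subformula $Y$ of the proof, the stability of $Y^J$ has a short derivation. For subformulas $Y$ of $F$ and of members of $\Gamma$, we also derive
$$Y^J\leftrightarrow Y\tag{6}$$
by induction on $Y$. At a disjunction or an existential quantifier, the induction hypothesis gives $Y^J\leftrightarrow JY$, and $Y$ is stable by Lemma 20.2.

Now replace each line $Y$ of the proof by $Y^J$. The translation commutes with substitution of terms and preserves free variables. The new lines are justified as follows.

- Schemata and rules that do not display $\lor$ or $\exists$ are mapped to instances of themselves. Equality axioms are unchanged.
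- The introduction axioms for $\lor$ and $\exists$ follow with $X\to JX$.
- The elimination axiom for $\lor$ and the rule for $\exists$ follow with Lemma 20.1, because the translated consequent is stable.
- The original defining axioms follow from (5), and the members of $\Gamma$ from (6).

We obtain $F^J$, and then $F$ by (6). ∎

**Procedure 22 (Elimination of Definitions).**

*Input:* An intuitionistic proof with equality and definitions of $F$ from $\Gamma$.

*Method:*

1. *Flattening.* Name each subformula of the right side of each definition by a new predicate, writing $A\land A$ for an atom $A$ with a defined predicate. This gives flat definitions from which the original ones have short derivations.
2. *Conversion to clausal definitions.* Apply Lemma 21, with fresh constants $0,1$.
3. *Merging.* Apply Lemma 16.
4. *Discharging the constants.* Apply the deduction theorem to $\lnot\,0=1$, replace the constants by fresh variables, and apply the rule for $\exists$ twice, followed by modus ponens.

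*Output:* A proof without definitions of $F$ from $\Gamma\cup\{\exists x\exists y\,\lnot\,x=y\}$.

Each of the four steps takes polynomial time, which proves Theorem 17. The procedure also works for classical proofs, since the translation maps $\lnot\lnot X\to X$ to an instance of the same schema.

**Corollary 23 (Speed-Up by Equality).** *Without definitions, the equality-free sets $\Gamma_n$ have intuitionistic refutations of polynomial size with equality, but only classical refutations of size $2^{\Omega(n)}$ without equality.*

*Proof.* With equality, (A8) implies $\exists x\exists y\,\lnot\,x=y$. Apply Theorem 17 to Proposition 2, and compare with Theorem 3. ∎

## 8 The Role of the Function Symbols

**Theorem 24 (Dichotomy without Equality).** *Let $\Phi$ be a set of function symbols. Consider equality-free proofs, classical or intuitionistic, with function symbols from $\Phi$ and with (A8) among the hypotheses.*

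1. *If $\Phi$ consists of constants and at most one unary symbol, then definitions can be eliminated in polynomial time.*
2. *Otherwise, there are sets of hypotheses that have refutations with definitions of size $O(n)$, while all their refutations without definitions have size $2^{\Omega(n)}$.*

*Proof.* (1) Run Procedure 22 with the predicate $U$ from (A8) and the hypothesis $U(1)\land\lnot U(0)$, which is discharged by (A8). Equality is then used only in $\mathit{Call}$, and (3) requires only reflexivity and substitutivity for $W_l$.

Let $\mathsf f$ be the unary symbol, if there is one, and let $d_l$ be its greatest nesting depth in $W_l$. In the construction of $W_{l+1}$, replace $x=y$ by the conjunction of all formulas
$$\forall\bar z\,\big(R(\dots,\mathsf f^i(x),\dots)\leftrightarrow R(\dots,\mathsf f^i(y),\dots)\big).$$
Here $0\le i\le d_l$, the predicate $R$ ranges over the undefined predicates of the proof and $U$, each argument position is considered, and distinct variables $\bar z$ fill the other positions.

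This relation is reflexive. Substitutivity for $W_l$ follows by induction on its subformulas, exchanging one argument at a time in atoms. If $s$ is the size of the clausal definitions, then $d_{l+1}\le d_l+s$. So all formulas and derivations remain polynomial.

(2) If $\Phi$ contains two unary symbols, use Proposition 2 and Theorem 3. Otherwise it contains a symbol $\mathsf p$ of arity at least two. We treat $\mathsf p$ as binary, since further arguments can be padded in the hypotheses and erased in proofs.

Let $\Gamma_n'$ consist of (A8) and the sentences $\forall e\,(U(e)\to X')$, where $X$ ranges over the closures of (A1)–(A7) and $X'$ results from the replacements
$$g_0v\ \mapsto\ \mathsf p(v,e),\qquad g_1v\ \mapsto\ \mathsf p(e,\mathsf p(v,e)).$$
The refutation of Proposition 2 carries over when the $T_j$ receive $e$ as an additional argument.

Take a refutation of $\Gamma_n'$ of size $s$ without definitions. As in the proof of Theorem 3, we may assume that $\mathsf p$ is its only function symbol. Read $\mathsf p(t,t')$ as the conditional term
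$$\text{if }U(t')\text{ then }\mathsf f(t)\text{ else }\mathsf h(t').$$
Expanding the conditionals gives each term $t$ a finite list of *cases* $(Z,u)$. Here $u$ is a term over $\mathsf f,\mathsf h$, and the conditions $Z$ are quantifier-free and propositionally exclusive and exhaustive.

Each $u$ is determined by a path from a variable occurrence in $t$ to the root of $t$. The terms in $Z$ arise in the same way from subterms of $t$. So the whole refutation gives rise to at most $s^2$ such terms.

Let $X^*$ result from $X$ by replacing each atom $R(t_1,\dots,t_r)$ with the disjunction, over all cases $(Z_i,u_i)$ of the $t_i$, of $Z_1\land\dots\land Z_r\land R(u_1,\dots,u_r)$. This preserves the propositional axioms and all rules.

A quantifier axiom in which $x$ is not free in $X$ is also preserved. For any other quantifier axiom, with term $t$, and each case $(Z,u)$ of $t$, we derive
$$Z\to\big(X^*[u/x]\leftrightarrow(X[t/x])^*\big)$$
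by induction on $X$. For atoms this is a tautology, since under $Z$ both sides select the same atom. The quantifier steps are sound because $t$ is free for $x$, and they need no new terms. The terms of $X^*[u/x]$ arise from paths in $X[t/x]$ and have already been counted. The translated axiom now follows by case distinction from the quantifier axioms for the terms $u$.

Finally, each translated hypothesis follows from its counterpart in $\Gamma_n$ and (A9). Up to the names of predicates there are only finitely many such derivations, so they add $O(1)$ terms.

We obtain a classical refutation of $\Gamma_n$ with at most $s^2+O(1)$ terms. By Theorem 3, $s=2^{\Omega(n)}$. ∎

## 9 Related Work, Refinements and Open Issues

### 9.1 Related Work on Definitions

The closest result is Avigad's theorem [2], which Theorem 17 extends to intuitionistic logic. The merging of occurrences in (1) is a standard device from the complexity of logical theories [6]; see [16] for its use in proofs. For calculi without cut, definitional transformations are known to give non-elementary speed-ups [3], because they can simulate cuts. Theorem 3 concerns a different effect, as all cuts are already available.

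The operator $J$ combines Friedman's translation [7] with the Russell–Prawitz modality [1], whose propositional quantifier is here restricted to one first-order definable family. The soundness of such translations is well known. A related finite form is used by Jeřábek [10] to remove disjunctions from propositional proofs. Our addition is that the translation makes all definitions clausal, so that their occurrences can be merged without representing truth values.

### 9.2 Related Work on Lifting and Few Variables

Definition 9 adapts interpolant lifting [9, 17]. The guards follow de Nivelle [15], who replaces Skolem functions by serial relations in resolution proofs. The removal of Skolem functions from cut-free proofs or proofs with restricted cuts is studied in [4, 11].

Lower bounds on the number of variables in proofs go back to Monk [13]. Semantics by small structures with amalgamation, as in Sect. 4, come from the work of Maddux [12] and of Hirsch, Hodkinson and Maddux [8]. Monk-style colorings rest on Ramsey's theorem, which requires exponentially more points than colors. Lemma 4 needs only $O(q\log q)$ labels, and this is what makes the bound in Theorem 3 exponential.

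### 9.3 Lines and Further Logics

Unfolding the quantifier-free definitions in Proposition 2 changes the number of lines only by a constant factor. Thus, without equality and definitions, $\Gamma_n$ has refutations with $O(n)$ lines although all its refutations have size $2^{\Omega(n)}$.

Procedure 22 also applies to extensions of intuitionistic logic by propositional schemata without $\lor$. Each step maps instances of such a schema to instances of the same schema.

### 9.4 The Two Elements

As in the classical case [2], removing the hypothesis of two elements from Theorem 17 would show that Frege systems polynomially simulate extended Frege systems. Indeed, a negative translation turns an extended Frege proof into an intuitionistic proof with definitions. After their elimination, erasing terms and quantifiers and reading equations as true gives a Frege proof. We do not know whether such a propositional simulation would conversely allow the hypothesis to be removed in intuitionistic logic.

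## 10 Conclusion

We have separated the roles of equality and the excluded middle in the elimination of definitions. Given two distinct elements, the excluded middle is not needed, because defined predicates can be reinterpreted by clausal definitions without changing what is proved. Equality is needed as soon as there are two unary function symbols or one of higher arity. Lifting explains why: with unary function symbols, an equality-free proof can relate only about as many elements at a time as it has terms, whereas definitions let it relate exponentially many.
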